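\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathsf G}
\newcommand{\Vs}{\mathsf V}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Tc}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\operatorname{overlap}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal matching recovery for correlated random graphs\\ and the atoms of the load distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two graphs are sub-sampled with probability $s$ from a common \ER graph $\mathbf G(n,p)$, where $p=n^{-\alpha+o(1)}$ and $\lambda=nps^2$ is bounded. We locate the threshold for recovering a positive fraction of their latent matching to within $O(1/\log n)$. We also determine the optimal recovery fraction, except when $p\asymp n^{-\alpha}$ and $\alpha$ is rational or critical. For this we prove Du's conjecture that the atoms of the limiting balanced load distribution, below its maximum, are exactly the rationals. In the exceptional non-critical case, which includes constant average degree, we determine the fraction that can be matched with $o(n)$ errors, and show that the optimal overlap lies strictly between the previously known bounds.
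\end{abstract}

\section{Introduction}\label{sec:intro}

We ask how much of the hidden correspondence between two correlated \ER graphs can be recovered. Let $V,\Vs$ be sets of size $n$ and let $p,s\in(0,1)$. Draw a graph $\mathbf G(n,p)$ on $V$ and take two subgraphs, each of which retains every edge independently with probability $s$. The first subgraph is $G$. The second is moved to $\Vs$ by a uniform bijection $\pi^*:V\to\Vs$ and is called $\G$. An estimator is a possibly randomized bijection $\hat\pi=\hat\pi(G,\G)$, and $\ov(\pi^*,\hat\pi)$ is the number of $v$ with $\hat\pi(v)=\pi^*(v)$. We assume throughout that, for constants $\alpha\in(0,1]$ and $\Lambda$,
\begin{equation}\label{eq:standing}
p=n^{-\alpha+o(1)},\qquad 1\le\lambda:=nps^2\le\Lambda,\qquad \limsup_n s<1 .
\end{equation}
The last condition is automatic when $np\to\infty$. We say that the \emph{optimal recovery fraction} is $x$ if some estimator has overlap at least $(x-o(1))n$, and every estimator has overlap at most $(x+o(1))n$, with high probability.

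Let $\varrho(\lambda)$ be the limiting maximal edge-vertex ratio over subgraphs of $\mathbf G(n,\lambda/n)$. Ding and Du \cite{DD23} showed that a positive fraction is recoverable when $\lambda\ge\varrho^{-1}(1/\alpha)+\varepsilon$ and, for $\alpha<1$, that it is not when $\lambda\le\varrho^{-1}(1/\alpha)-\varepsilon$. To describe the fraction itself, consider Hajek's equation for a law on $[0,1]$,
\begin{equation}\label{eq:RDE}
\xi\overset{d}{=}[\,1-t+\xi_1+\dots+\xi_N\,]_0^1 .
\end{equation}
Here $t\ge1$, $N\sim\operatorname{Poisson}(\lambda)$, the $\xi_i$ are independent copies of $\xi$, and $[x]_0^1$ is the point of $[0,1]$ nearest to $x$. Iteration from $\xi\equiv1$ converges to the stochastically largest solution. We write $S_t=\xi_1+\dots+\xi_N$ for this solution.

\begin{thm}\label{thm:main}
Fix $\lambda>1$ and let $t=1/\alpha$.
\begin{enumerate}[(i)]
\item If $t<\varrho(\lambda)$ is irrational, the optimal recovery fraction is $\Pb[S_t>t]=\Pb[S_t\ge t]$.
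\item If $t<\varrho(\lambda)$ is rational, it is $\Pb[S_t\ge t]$ when $n^\alpha p\to0$, and it is the strictly smaller number $\Pb[S_t>t]$ when $n^\alpha p\to\infty$.
\item If $t=\varrho(\lambda)$, it is $\Pb[S_t\ge t]>0$ when $n^\alpha p\to0$, and it is $0$ when $n^\alpha p\to\infty$.
\end{enumerate}
\end{thm}

For example, if $\alpha=1$ and $np\to\infty$, however slowly, the optimal fraction is the relative size of the $2$-core of $\mathbf G(n,\lambda/n)$. Our second result replaces the $\varepsilon$ of \cite{DD23} by $O(1/\log n)$.

\begin{thm}\label{thm:threshold}
Let $\alpha<1$, and put $t_n=\log n/\log(1/p)$ and $\lambda_n^*=\varrho^{-1}(t_n)$. There are constants $K,c_0>0$ such that the following hold.
\begin{itemize}
\item If $\lambda\ge\lambda_n^*+K/\log n$, some estimator has overlap at least $c_0n$ with high probability.
\item If $\lambda\le\lambda_n^*-K/\log n$, every estimator has overlap $o(n)$ with high probability.
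\end{itemize}
\end{thm}

The third result concerns the regime left out of Theorem~\ref{thm:main}(ii), which includes constant average degree. A \emph{one-sided} estimator matches only a subset of $V$, and makes $o(n)$ errors with high probability.

\begin{thm}\label{thm:window}
Fix $\lambda>1$. Suppose that $t=1/\alpha<\varrho(\lambda)$ is rational and $p\asymp n^{-\alpha}$.
\begin{enumerate}[(i)]
\item The optimal recovery fraction among one-sided estimators is $\Pb[S_t>t]$.
\item For some $c>0$ and all large $n$,
\[
\Pb[S_t>t]+c\ \le\ \frac1n\max_{\hat\pi}\E\,\ov(\pi^*,\hat\pi)\ \le\ \Pb[S_t\ge t]-c .
\]
\end{enumerate}
\end{thm}

The fractions in Theorem~\ref{thm:main} are attained by one-sided estimators. So, passing to subsequences, the one-sided problem is solved for every fixed $\lambda>1$ with $\varrho(\lambda)\ne1/\alpha$. We do \emph{not} determine the exact value in Theorem~\ref{thm:window}(ii), nor the optimal fraction when $1/\alpha=\varrho(\lambda)$ and $p\asymp n^{-\alpha}$.

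\subsection{Background and related results}

Wu, Xu and Yu \cite{WXY22} found the threshold for exact recovery, and the threshold for partial recovery up to a constant factor. The constant was identified in \cite{DD23}. For constant average degree, Ganassali, Massouli\'e and Lelarge \cite{GML21} bounded the recoverable fraction by the size of the giant component of the intersection graph.

The closest work is that of Du \cite{Du25}. Let $\mu_\lambda$ be the limiting load distribution, recalled below. Du proved that the recoverable fraction lies between $\mu_\lambda((t,\infty))$ and $\mu_\lambda([t,\infty))$, where $t=1/\alpha$. These bounds agree outside a countable set of exponents, but that set was not identified. Du conjectured that $t\in[1,\varrho(\lambda))$ is an atom of $\mu_\lambda$ exactly when it is rational. He expected the optimum to be strictly between the bounds at rational $t$, and left that case open, $\alpha=1$ in particular. Theorems~\ref{thm:main} and~\ref{thm:window} show that the expectation is correct when $p\asymp n^{-\alpha}$ and fails when $n^\alpha p$ tends to $0$ or $\infty$. Vassaux \cite{Vas26} extended the load criterion to inhomogeneous graphs, and also left open the vertices whose load is exactly critical. All our results are information-theoretic; we make no claim about efficient algorithms.

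\subsection{Connection to previous works}

An \emph{allocation} on a finite graph $H$ splits each edge between its endpoints, and the load of a vertex is the total it receives. The allocations minimizing the sum of squared loads all give the same loads $\ell_H(v)$, called balanced \cite{Haj90}. Let $e(W)$ be the number of edges inside $W$, and put
\[
f_t(W)=e(W)-t|W|,\qquad M(t)=\max_Wf_t(W),\qquad V_t(H)=\{v:\ell_H(v)\ge t\}.
\]
Then $V_t(H)$ is the largest maximizer of $f_t$, it grows when edges are added, and $M(t)=\sum_v(\ell_H(v)-t)^+$; see \cite{Haj90} and \cite[Section 2.1]{Du25}.

\begin{proposition}[{\cite[Theorems 1--3]{AS16}, \cite[Proposition 1.2]{DD23}}]\label{prop:AS}
The empirical distribution of the balanced loads of $\mathbf G(n,\lambda/n)$ converges weakly in probability to a law $\mu_\lambda$. The right endpoint of its support is $\varrho(\lambda)$, and $\varrho$ is a continuous increasing bijection of $[1,\infty)$. The function $\Phi(t,\lambda)=\int(x-t)^+\mu_\lambda(dx)$ satisfies
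\begin{align}
\Phi(t,\lambda)&=\max_h\Big\{\tfrac12\E\sum_{i\sim o}h(\mathbb T,o)\wedge h(\mathbb T,i)-t\,\E h(\mathbb T,o)\Big\}\label{eq:AS1}\\
&=\max_{\xi}\Big\{\tfrac\lambda2\Pb[\xi_1+\xi_2>1]-t\,\Pb[\xi_1+\dots+\xi_N>t]\Big\}.\label{eq:AS2}
\end{align}
Here $(\mathbb T,o)$ is the Poisson$(\lambda)$ Galton--Watson tree, $h$ ranges over Borel functions of rooted graphs with values in $[0,1]$, and $\xi$ ranges over all solutions of \eqref{eq:RDE}.
\end{proposition}

Formula \eqref{eq:AS2} does not say which solution wins, and a switch between two solutions could create an atom at an irrational point. We rule this out below $\varrho(\lambda)$, which proves Du's conjecture.

\begin{thm}\label{thm:load}
Let $\lambda>1$. Then
\[
\mu_\lambda([t,\infty))=\Pb[S_t\ge t]\quad(1\le t\le\varrho(\lambda)),\qquad
\mu_\lambda((t,\infty))=\Pb[S_t>t]\quad(1\le t<\varrho(\lambda)).
\]
The atoms of $\mu_\lambda$ in $[1,\infty)$ are exactly $\varrho(\lambda)$ and the rationals in $[1,\varrho(\lambda))$.
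\end{thm}

For integer $t$, equation \eqref{eq:RDE} has a scalar version that describes the $(t+1)$-core, whose role is known from work on orientability \cite{CSW07,FR07}.

Several ideas in Section~\ref{sec:posterior} come from earlier work. That the posterior should select a maximizer of $f_{1/\alpha}$ is the heuristic of \cite[Section 1.2]{Du25}; we prove it with an error small enough to see inside an atom. Edge orbits were used in \cite{WXY22}, cumulative constraints on short orbits in \cite{DD23}, and the overlap of a graph with its own relabelings in \cite{Vas26}.

\subsection{Notations}

Constants $c,C>0$ do not depend on $n$ and may change from line to line. We abbreviate ``with high probability'' to w.h.p., and write $\{x\}$ for the fractional part of a real number.

$\bullet$ \emph{Intersection graphs.} For a bijection $\pi:V\to\Vs$, the graph $\Hc_\pi=(V,\Ec_\pi)$ consists of the edges of $G$ that $\pi$ maps to edges of $\G$. We write $\Hc=(V,\Ec)$ for $\Hc_{\pi^*}\sim\mathbf G(n,\lambda/n)$. Unless stated otherwise, $e(\cdot)$, $f_t$, $M$ and $V_t$ refer to $\Hc$.

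$\bullet$ \emph{The posterior.} Multiplying the likelihood ratios of the vertex pairs shows that, for given $(G,\G)$,
\begin{equation}\label{eq:posterior}
\Pb[\pi^*=\pi,G,\G]\propto P^{|\Ec_\pi|},\qquad P=\frac{1-2ps+ps^2}{p(1-s)^2}.
\end{equation}
By \eqref{eq:standing}, $1/p\le P\le C/p$ and $1/p\le n$.

$\bullet$ \emph{Parameters.} We put $q=ps$, $t_n=\log n/\log(1/p)\ge1$ and $F(t)=\mu_\lambda((t,\infty))$.

\section{Possibility and impossibility for partial recovery}\label{sec:posterior}

Let $\tilde\pi$ be a sample from the posterior, and let $U=\{v:\tilde\pi(v)=\pi^*(v)\}$. Given $(G,\G)$, the matchings $\pi^*$ and $\tilde\pi$ are independent with the same law. Both directions of our theorems follow from one statement about $U$.

\begin{proposition}\label{prop:posterior}
W.h.p.\ $f_{t_n}(U)\ge M(t_n)-Cn/\log n$.
\end{proposition}

To use it we need a rate of convergence of the same order. The next proposition is proved in Appendix~\ref{app:rate}.

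\begin{proposition}\label{prop:rate}
There is $C=C(\Lambda)$ such that for every deterministic sequence $t'=t'(n)\ge0$, w.h.p.\ $|M(t')-n\Phi(t',\lambda)|\le Cn/\log n$.
\end{proposition}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:threshold}}

\begin{lemma}\label{lem:sandwich}
Let $\delta=\delta(n)\in(0,1/2]$ and $\eta=C/(\delta\log n)$, with $C$ large. W.h.p.
\begin{align*}
|U\setminus V_{t_n-\delta}|&\le\eta n,& |V_{t_n-\delta}|&\le(F(t_n-2\delta)+\eta)n,\\
|V_{t_n+\delta}\setminus U|&\le\eta n,& |V_{t_n+\delta}|&\ge(F(t_n+2\delta)-\eta)n.
\end{align*}
\end{lemma}
\begin{proof}
Let $W=V_{t_n-\delta}$. Proposition~\ref{prop:posterior}, the supermodularity of $e(\cdot)$ and the optimality of $W$ give
\[
t_n|U\setminus W|-\frac{Cn}{\log n}\le e(U)-e(U\cap W)\le e(U\cup W)-e(W)\le(t_n-\delta)|U\setminus W|.
\]
Similarly, for $W=V_{t_n+\delta}$,
\[
(t_n+\delta)|W\setminus U|\le e(W)-e(U\cap W)\le e(U\cup W)-e(U)\le t_n|W\setminus U|+\frac{Cn}{\log n}.
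\]
For the sizes, use $M(t')-M(t'+\delta)\le\delta|V_{t'}|\le M(t'-\delta)-M(t')$, Proposition~\ref{prop:rate}, and $\Phi(t',\lambda)=\int_{t'}^\infty F$.
\end{proof}

\begin{lemma}\label{lem:estimator}
If $L\subset V$ is a function of $\Hc$, every estimator satisfies
\[
\E|\{v\in L:\hat\pi(v)=\pi^*(v)\}|\le(n\,\E|U\cap L|)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $m_v$ be the posterior law of $\pi^*(v)$. By Cauchy--Schwarz,
\[
\Pb[v\in L,\ \hat\pi(v)=\pi^*(v)]^2\le\E\big[\one_{v\in L}\,m_v(\pi^*(v))\big]\;\E\Big[\frac{\one_{\hat\pi(v)=\pi^*(v)}}{m_v(\pi^*(v))}\Big]\le\Pb[v\in U\cap L].
\]
Now sum the square roots over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:posterior} and Theorem~\ref{thm:load}]
Suppose that $\delta\log n\to\infty$ and that both $F(t_n\pm2\delta)$ tend to $x$. By Lemma~\ref{lem:sandwich}, $\tilde\pi$ has overlap at least $(x-o(1))n$ w.h.p. Exchanging $\pi^*$ and $\tilde\pi$ in that lemma shows more: the restriction of $\tilde\pi$ to $V_{t_n+\delta}(\Hc_{\tilde\pi})$ is a one-sided estimator that attains $x$. Conversely, by Lemma~\ref{lem:estimator} any estimator is correct on only $o(n)$ vertices outside $V_{t_n-\delta}$. So the optimal fraction is $x$.

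In case (i), $F$ is continuous at $t$, and we take $\delta=(\log n)^{-1/2}$. In the other cases we take $\delta=|t_n-t|/3$. Since
\[
t_n-t=\frac{\log(n^\alpha p)}{\alpha\log(1/p)},
\]
we have $\delta\log n\to\infty$. The limit is $x=F(t)$ if $n^\alpha p\to\infty$, and $x=F(t-)$ if $n^\alpha p\to0$. Theorem~\ref{thm:load} identifies these numbers.
\end{proof}

\begin{lemma}\label{lem:small}
For each $t_1>1$ there is $c_0=c_0(t_1,\Lambda)>0$ with the following properties.
\begin{enumerate}[(a)]
\item W.h.p.\ $e(W)\le t_1|W|$ for all $W$ with $|W|\le c_0n$.
\item If $\lambda'\le\Lambda$ and $\varrho(\lambda')>t_1$, then $\mu_{\lambda'}(\{\varrho(\lambda')\})\ge c_0$, and for $\lambda''>\lambda'$,
\[
\varrho(\lambda'')-\varrho(\lambda')\ge\Phi(\varrho(\lambda'),\lambda'')\ge c_0^2(\lambda''-\lambda')/2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A union bound shows that (a) fails with probability at most $\sum_{1\le k\le c_0n}(C(k/n)^{t_1-1})^k$, which is $o(1)$ for small $c_0$.

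For (b), take $t'\in(t_1,\varrho(\lambda'))$. In $\mathbf G(n,\lambda'/n)$ we have $f_{t'}(V_{t'})>0$ w.h.p., so $|V_{t'}|>c_0n$ by (a). Hence $\mu_{\lambda'}([t',\infty))\ge c_0$. Raising the edge probability to $\lambda''/n$ adds at least $(c_0^2/2-o(1))(\lambda''-\lambda')n$ edges inside this set, so $\Phi(t',\lambda'')\ge c_0^2(\lambda''-\lambda')/2$. Let $t'\uparrow\varrho(\lambda')$, and note that $\Phi(t,\lambda'')\le(\varrho(\lambda'')-t)^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold} assuming Proposition~\ref{prop:posterior}]
We may assume $\Lambda>\varrho^{-1}(1/\alpha)$. Take $t_1=(1+1/\alpha)/2$, let $c_0$ be given by Lemma~\ref{lem:small}, and put $\delta=c_0^2K/(2\log n)$. The constants $C$ below do not depend on $K$.

If $\lambda\ge\lambda_n^*+K/\log n$, then $\Phi(t_n,\lambda)\ge\delta$. For large $K$, Propositions~\ref{prop:posterior} and~\ref{prop:rate} give $f_{t_n}(U)>0$ w.h.p. So $|U|>c_0n$, and $\tilde\pi$ is the required estimator.

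If $\lambda\le\lambda_n^*-K/\log n$, then $\varrho(\lambda)\le\varrho(\lambda_n^*-K/\log n)\le t_n-\delta$. Hence w.h.p.
\[
\delta|U|=f_{t_n-\delta}(U)-f_{t_n}(U)\le Cn/\log n ,
\]
and so $|U|\le c_0n$ for large $K$. Then $(t_n-t_1)|U|\le-f_{t_n}(U)\le Cn/\log n$. Thus $\E|U|=o(n)$, and Lemma~\ref{lem:estimator} with $L=V$ completes the proof.
\end{proof}

\subsection{Orbits and self-overlap}

For a permutation $\phi$ of $V$, let $U_\phi$ be its set of fixed points. Let $m(\phi)$ be the number of edges $e\in\Ec$, not contained in $U_\phi$, such that $\phi(e)\in\Ec$.

\begin{lemma}\label{lem:self}
W.h.p.\ $\sum_\phi n^{m(\phi)-(n-|U_\phi|)}\le e^{Cn}$.
\end{lemma}
\begin{proof}
The action of $\phi$ splits the vertex pairs into orbits. Call a pair \emph{special} if it consists of two antipodal vertices in an even cycle of $\phi$. There are at most $n/2$ special pairs, and they form a union of orbits. The orbit of any other pair is at least as long as each cycle of $\phi$ that meets the pair.

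Given a set $K$ of pairs, a \emph{run} is a maximal string of consecutive elements of $K$ in a non-special orbit. A whole orbit counts as one run and is called \emph{complete}. Let $R_\phi(K)$ be the number of runs. The set $K$ is determined by its special pairs, the first elements of its runs (fixed in advance for complete runs), and their lengths. Therefore
\[
\E\big[n^{|\Ec|-R_\phi(\Ec)};\,|\Ec|\le\lambda n\big]\le\sum_{|K|\le\lambda n}\lambda^{|K|}n^{-R_\phi(K)}\le\lambda^{\lambda n}\,2^{n/2}\,2^{\lambda n}\,(1+1/n)^{\binom n2}\le e^{Cn}.
\]
Let $\operatorname{cyc}(\phi)$ be the number of cycles of $\phi$, and put
\[
D(\phi)=|\Ec|-R_\phi(\Ec)-(n-\operatorname{cyc}(\phi)).
\]
We have $\sum_\phi n^{\operatorname{cyc}(\phi)-n}=\prod_{i<n}(1+i/n)\le2^n$. By Markov's inequality, w.h.p.
\begin{equation}\label{eq:D}
\sum_\phi n^{D(\phi)}\le e^{C_1n},\qquad\text{and hence}\qquad\max_\phi D(\phi)\le\Delta:=\frac{C_1n}{\log n}.
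\end{equation}

Assume \eqref{eq:D} and fix $\phi$. For $j\ge2$, let $c_j$ be the number of $j$-cycles of $\phi$. Let $r_j$ be the number of complete runs of $\Ec$ for which the longest cycle involved has length $j$. Let $\phi_k$ agree with $\phi$ on cycles of length at most $k$ and be the identity elsewhere. For $j\le k$, each run counted by $r_j$ is also a run for $\phi_k$, of length at least $j$. Hence
\[
A_k:=\sum_{j=2}^k(j-1)(r_j-c_j)\le D(\phi_k)\le\Delta .
\]
Summation by parts gives
\[
\sum_{j\ge2}(r_j-c_j)=\sum_{k=2}^{n-1}\Big(\frac1{k-1}-\frac1k\Big)A_k+\frac{A_n}{n-1}\le\Delta .
\]
An incomplete run of length $l$ contributes $l-1$ to $m(\phi)$. A complete one contributes $l$, unless it is a single edge inside $U_\phi$. Thus $m(\phi)\le|\Ec|-R_\phi(\Ec)+\sum_{j\ge2}r_j$. Also $n-|U_\phi|=n-\operatorname{cyc}(\phi)+\sum_{j\ge2}c_j$. It follows that $m(\phi)-(n-|U_\phi|)\le D(\phi)+\Delta$, and \eqref{eq:D} proves the lemma.
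\end{proof}

\subsection{Proof of Proposition~\ref{prop:posterior}}

Condition on $\pi^*$ and use it to identify $\Vs$ with $V$, so that matchings become permutations. Condition also on a graph $\Hc$ that satisfies Lemma~\ref{lem:self} and has $|\Ec|\le\lambda n$. Put
\[
h(W)=e(W)\log(1/p)-|W|\log n=f_{t_n}(W)\log(1/p),\qquad h^*=\max_Wh(W).
\]
Keep only the permutations that fix a maximizer of $h$ pointwise, and use $k!\ge n^ke^{-n}$. This gives the deterministic bound
\begin{equation}\label{eq:Z}
\sum_\phi P^{|\Ec_\phi|}\ge n^ne^{h^*-n}.
\end{equation}

Given $\Hc$, the pairs outside $\Ec$ are independent. Each lies in $G$ with probability at most $q$, lies in $\G$ with probability at most $q$, and never lies in both. Expanding $P^{|\Ec_\phi|}=\sum_{K\subset\Ec_\phi}(P-1)^{|K|}$, we get
\[
\E\big[P^{|\Ec_\phi|}\mid\Hc\big]\le\prod_e\Big(1+(P-1)q^{\one_{e\notin\Ec}+\one_{\phi(e)\notin\Ec}}\Big)
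\le P^{e(U_\phi)+m(\phi)}(1+Pq)^{2|\Ec|}(1+Pq^2)^{\binom n2}.
\]
Since $Pq\le C$, $Pq^2\le C/n$ and $P\le C/p\le Cn$, the right side is at most
\[
e^{Cn}\,n^n\,e^{h(U_\phi)}\,n^{m(\phi)-(n-|U_\phi|)} .
\]
Sum this over the $\phi$ with $h(U_\phi)\le h^*-C'n$, apply Lemma~\ref{lem:self}, and divide by \eqref{eq:Z}. For large $C'$, the expected posterior mass of these permutations is at most $e^{-n}$. As $\log(1/p)\asymp\log n$, the proposition follows.\qed

\section{Atoms of the load distribution}\label{sec:load}

In this section we prove Theorem~\ref{thm:load}. For rational $t$, we first reduce \eqref{eq:AS2} to a finite-dimensional problem whose maximizer is a stable fixed point. The main step is a change of variables under which stability depends monotonically on one scalar. It shows that there is only one nonzero stable fixed point. It also gives estimates that do not depend on the denominator of $t$, and these let us pass to irrational $t$.

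Put $\tau=t-1$. We encode the law of $\xi$ by the measure $\nu=\lambda\Pb[\xi\in\cdot\,]$ on $(0,1]$, with total mass $|\nu|$ and tail $\bar\nu(x)=\nu((x,1])$. Let $S=S(\nu)$ be the sum of the points of a Poisson process with intensity $\nu$. Then \eqref{eq:RDE} reads $\nu=\Tc\nu$, where $\Tc\nu$ has tail $\lambda\Pb[S>\tau+x]$ for $x\in[0,1)$.

We order measures by their tails; the map $\Tc$ is monotone. The largest fixed point $\nu_{t,\lambda}$ increases in $\lambda$ and decreases in $t$. A nonzero fixed point has an atom at $1$, because $S$ is then unbounded. Define
\[
B(\nu)=\iint(x+x'-1)^+d\nu\,d\nu=\int_0^1\bar\nu(x)\bar\nu(1-x)\,dx,\qquad
\Psi(\nu)=\E(S-t)^+-\frac{B(\nu)}{2\lambda}.
\]
At a fixed point, the Mecke formula gives
\[
\E[S;S>t]=\int x\,\Pb[S+x>t]\,\nu(dx)=\frac1{2\lambda}\iint(x+x')\one_{x+x'>1}\,d\nu\,d\nu .
\]
So $\Psi(\nu)$ equals the expression in \eqref{eq:AS2}, and $\Phi(t,\lambda)=\max_{\nu=\Tc\nu}\Psi(\nu)$.

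\subsection{Reduction to stable fixed points}

Let $t$ be rational, with denominator $a$ in lowest terms. Call $\nu$ a \emph{lattice} measure if it is carried by $\{1/a,\dots,1\}$. The map $\Tc$ preserves this class, so $\nu_{t,\lambda}$ belongs to it. Write $\nu_i=\nu(\{i/a\})$, and use the coordinates $g_i=\nu_i+\dots+\nu_a$. Then
\[
(\Tc g)_i=\lambda\Pb[S\ge\tau+i/a],\qquad B=\frac1a\sum_ig_ig_{a+1-i}.
\]
For a test function $\varphi$ we have $\partial_{g_j}\E\varphi(S)=\E[\varphi(S+j/a)-\varphi(S+(j-1)/a)]$. Therefore
\begin{equation}\label{eq:grad}
T_{ij}:=\frac{\partial(\Tc g)_i}{\partial g_j}=\lambda\Pb\Big[S=\tau+\frac{i-j}a\Big],\qquad
\frac{\partial\Psi}{\partial g_j}=\frac{(\Tc g-g)_{a+1-j}}{a\lambda}.
\end{equation}

A nonzero lattice fixed point has all $\nu_i>0$. Indeed, it charges $1$. If it charges $x$, and $x-\tau\notin\mathbb Z$, then it charges $\{x-\tau\}$: add to $x$ a suitable number of points at $1$. Starting from $1$, this visits all of $1/a,\dots,(a-1)/a$. It follows that $S$ charges every point of $a^{-1}\mathbb Z_{\ge0}$. Thus $T_{ij}>0$ whenever $j\le i+a\tau$, and $T$ is irreducible.

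We call a nonzero lattice fixed point \emph{stable} if $T$ has spectral radius at most $1$.

\begin{lemma}\label{lem:stable}
Let $t$ be rational. If $\nu_{t,\lambda}\ne0$, it is stable. If $t<\varrho(\lambda)$, then $\Phi(t,\lambda)=\Psi(\nu)$ for some stable fixed point $\nu$.
\end{lemma}
\begin{proof}
Suppose $g\le\Tc g$. Every $g'$ on the segment from $g$ to $\Tc g$ satisfies $g'\le\Tc g\le\Tc g'$, so by \eqref{eq:grad} $\Psi$ is nondecreasing along the segment. Iterating, we obtain:
\begin{equation}\label{eq:climb}
\text{if $g\le\Tc g$, there is a lattice fixed point $g'\ge g$ with $\Psi(g')\ge\Psi(g)$.}
\end{equation}

Now let $g$ be a nonzero lattice fixed point that is not stable, and let $\psi>0$ be the Perron vector of $T$. For all small $\varepsilon>0$, the vector $g+\varepsilon\psi$ represents a measure and satisfies $\Tc(g+\varepsilon\psi)>g+\varepsilon\psi$. By \eqref{eq:grad} and \eqref{eq:climb}, there is a strictly larger fixed point with strictly larger $\Psi$. Hence $\nu_{t,\lambda}$ is stable if it is nonzero, and so is any nonzero lattice maximizer.

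Since $\Psi(0)=0<\Phi(t,\lambda)$ for $t<\varrho(\lambda)$, it remains to show that some maximizer is a lattice measure. Let $\nu$ be any fixed point. For $\theta\in[0,1]$, put $x^\theta=(1-\theta)x+\theta\lceil ax\rceil/a$, and let $\nu^\theta$ be the image of $\nu$ under $x\mapsto x^\theta$. Rounding up is subadditive and $a\tau$ is an integer. So if $x=[\sum_ix_i-\tau]_0^1>0$, then $\sum_ix_i^\theta-\tau\ge x^\theta$. This shows that $\nu^\theta\le\Tc\nu^\theta$.

The function $\theta\mapsto\Psi(\nu^\theta)$ is Lipschitz. By the Mecke formula, its right derivative at $\theta<1$ is
\[
\int(x^1-x)\Big(\Pb\big[S(\nu^\theta)\ge\tau+1-x^\theta\big]-\frac1\lambda\nu^\theta\big([1-x^\theta,1]\big)\Big)\,\nu(dx).
\]
Where $x^1\neq x$ we have $0<x^\theta<1$, so the integrand is nonnegative. Thus $\Psi(\nu^1)\ge\Psi(\nu)$, and we apply \eqref{eq:climb} to the lattice measure $\nu^1$.
\end{proof}

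\subsection{Uniqueness of the stable fixed point}

\begin{proposition}\label{prop:unique}
For rational $t\ge1$ and any $\lambda$, there is at most one stable fixed point. In particular, $\Phi(t,\lambda)=\Psi(\nu_{t,\lambda})$ for rational $t\in[1,\varrho(\lambda))$.
\end{proposition}
\begin{proof}
Given a nonzero lattice measure $\nu$ with $\nu_a>0$, set
\[
y=\nu_a,\qquad u=\lambda e^{-|\nu|}y^\tau,\qquad w_i=y^{-i/a}\nu_i ,
\]
so that $w_a=1$. For $\sigma\in a^{-1}\mathbb Z$, let $z_w(\sigma)$ be the coefficient of $X^\sigma$ in $\exp(\sum_iw_iX^{i/a})$. It is a polynomial in $w$ with nonnegative coefficients, and
\[
\lambda\Pb[S=\sigma]=u\,y^{\sigma-\tau}z_w(\sigma).
\]
The fixed point equation, together with the definition of $u$, is therefore equivalent to
\begin{align}
w_i&=u\,z_w(\tau+i/a)\qquad(1\le i<a),\label{eq:w}\\
1&=u\sum_{\sigma\ge t}y^{\sigma-t}z_w(\sigma),\label{eq:y}\\
\lambda&=u\,y^{-\tau}\exp\Big(\sum_iy^{i/a}w_i\Big).\label{eq:lambda}
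\end{align}
Moreover,
\begin{equation}\label{eq:conj}
T_{ij}=y^{(i-j)/a}\,\widehat T_{ij},\qquad\text{where}\quad\widehat T_{ij}=u\,z_w(\tau+(i-j)/a).
\end{equation}
So $T$ and $\widehat T$ are conjugate. The point is that neither \eqref{eq:w} nor $\widehat T$ involves $y$ or $\lambda$.

\emph{Step 1: $u$ determines a stable fixed point.} Iterating \eqref{eq:w} from $w_1=\dots=w_{a-1}=0$ produces a vector $w(u)$ of power series in $u$ with nonnegative coefficients. Where it converges, it is the smallest nonnegative solution.

Consider a stable fixed point with parameters $(u_1,w,y_1)$, so that $w(u_1)\le w$. The Jacobian of the right side of \eqref{eq:w} is the block $\widehat T'=(\widehat T_{ij})_{i,j<a}$. It is a proper principal submatrix of an irreducible matrix, so its spectral radius is strictly less than $1$. The Jacobian increases with $w$, so on the first $a-1$ coordinates
\[
0\le w-w(u_1)\le\widehat T'\,(w-w(u_1)).
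\]
Hence $w=w(u_1)$. (For $a=1$ there is nothing to prove.) The right side of \eqref{eq:y} is strictly increasing in $y$, so $y_1$ and then $\lambda$ are also determined by $u_1$.

\emph{Step 2: $\lambda$ is strictly decreasing in $u$.} The function $w(u)$ is positive, nondecreasing and continuous on $(0,u_1]$, and it is smooth on $(0,u_1)$. Substitute it in the right side of \eqref{eq:y}. The result has positive partial derivatives in $u$ and $y$, and tends to infinity with $y$. Its limit as $y\downarrow0$ is $u\,z_{w(u)}(t)\le u_1z_{w(u_1)}(t)<1$. So \eqref{eq:y} defines a continuous function $y(u)$ on $(0,u_1]$, with $dy/du<0$ on $(0,u_1)$.

Define $\lambda(u)$ by \eqref{eq:lambda}. We obtain a curve $g(u)$ of fixed points. Since $\widehat T(u)\le(u/u_1)\widehat T(u_1)$ entrywise, $T(u)$ has spectral radius less than $1$ for $u<u_1$. Differentiating $g=\Tc g$ along the curve gives
\begin{equation}\label{eq:ODE}
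\frac{dg}{du}=\frac1\lambda\,\frac{d\lambda}{du}\,(I-T)^{-1}g .
\end{equation}
The vector $(I-T)^{-1}g=\sum_kT^kg$ is positive, and the last coordinate on the left is $dy/du<0$. Hence $d\lambda/du<0$.

Given two stable fixed points with the same $\lambda$, let $u_1$ be the larger of their parameters. By Step 1 both lie on the curve, and by Step 2 they coincide. The last assertion follows from Lemma~\ref{lem:stable}.
\end{proof}

The same monotonicity gives bounds that are uniform in $a$.

\begin{lemma}\label{lem:uniform}
Let $1\le t_0<\varrho(\lambda_0)$ and $\lambda_0<\lambda_1<\lambda_2$. There is $C$ such that the following hold for all rational $t\in[1,t_0]$ and all $\lambda\in[\lambda_1,\lambda_2]$.
\begin{enumerate}[(a)]
\item $\partial_\lambda\Phi(t,\lambda)=B(\nu_{t,\lambda})/(2\lambda^2)$, and this is a $C$-Lipschitz function of $\lambda$.
\item For every $J\ge1$, the mass of $\nu_{t,\lambda}$ outside the points $1,\{-\tau\},\{-2\tau\},\dots,\{-J\tau\}$ is at most $C/J$.
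\end{enumerate}
\end{lemma}
\begin{proof}
Let $y_0=\nu_{t_0,\lambda_0}(\{1\})$, which is positive because $\Phi(t_0,\lambda_0)>0$. For $\lambda\in(\lambda_0,\lambda_2]$, the measure $\nu_{t,\lambda}$ is stable and has $y_0\le y\le\lambda_2$. By the preceding proof, these measures lie on the curve through $\nu_{t,\lambda_0}$, and $u$ decreases with $\lambda$. By \eqref{eq:ODE}, $dg/d\lambda=\lambda^{-1}(I-T)^{-1}g$. With $\one$ the all-ones vector, put
\[
\kappa=(I-T)^{-1}\one,\qquad\chi(\lambda)=\kappa_a+\frac1a\sum_i\kappa_i .
\]
Since $y_0\le g_i\le\lambda$, we have $(y_0/\lambda)\kappa\le dg/d\lambda\le\kappa$.

Integrating the lower bound gives $\int_{\lambda_0}^{\lambda_1}\chi\le2\lambda_1^2/y_0$. So $\chi(\lambda')\le C$ for some $\lambda'\in(\lambda_0,\lambda_1)$. For $\lambda\in[\lambda_1,\lambda_2]$, the matrix $\widehat T$ is entrywise at most its value at $\lambda'$. Hence \eqref{eq:conj} gives
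\begin{equation}\label{eq:chi}
\chi(\lambda)\le(\lambda_2/y_0)\,\chi(\lambda')\le C .
\end{equation}

The formula in (a) holds because $\Phi=\Psi(\nu_{t,\lambda})$ and the gradient in \eqref{eq:grad} vanishes at fixed points. The Lipschitz bound follows from $a^{-1}\sum_idg_i/d\lambda\le\chi$.

For (b), write $w_i(u)=\sum_{j\ge1}u^jw_i^{(j)}$ for $i<a$. Induction on $j$ in \eqref{eq:w} shows that $w_i^{(j)}=0$ unless $i/a=\{-j\tau\}$. By Markov's inequality, it suffices to bound
\[
\Sigma=\sum_{i<a}y^{i/a}\sum_jj\,u^jw_i^{(j)}.
\]
Differentiating \eqref{eq:w} gives $u\,dw/du=(I-\widehat T')^{-1}w$. Hence $\Sigma=\sum_{i,j<a}R_{ij}\nu_j$, where $R=(I-T')^{-1}$ and $T'=(T_{ij})_{i,j<a}$. As $T'$ is a Toeplitz matrix, $R_{ij}=R_{a-j,a-i}$. Also $\nu_j=T_{a,a-j}$ by \eqref{eq:grad} and the fixed point equation. Therefore
\[
\Sigma=\sum_{j<a}T_{aj}(R\one)_j\le\sum_{j<a}T_{aj}\kappa_j\le\kappa_a\le C .\qedhere
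\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:load}}

Fix $\lambda>1$, and write $\varrho=\varrho(\lambda)$ and $\nu_t=\nu_{t,\lambda}$. Weak convergence below refers to the corresponding laws of $\xi$ on $[0,1]$.

\emph{Step 1: $t\mapsto\nu_t$ is continuous on $[1,\varrho]$.} The decreasing limit of $\nu_{t'}$ as $t'\uparrow t$ is a fixed point at $t$ that dominates $\nu_t$. So it equals $\nu_t$, which gives left continuity.

Now let $t<\varrho$. Choose $t_0>t$ and $\lambda_0<\lambda_1<\lambda<\lambda_2$ as in Lemma~\ref{lem:uniform}. The function $\Phi$ is $1$-Lipschitz in $t$. Comparing derivatives with difference quotients, part (a) of the lemma gives
\[
|B(\nu_{t'})-B(\nu_{t''})|\le C\big(|t'-t''|/\varepsilon+\varepsilon\big)
\]
for rational $t',t''\in[1,t_0]$ and small $\varepsilon>0$. Let $t''\downarrow t$, and let $t'\uparrow t$ (take $t'=1$ if $t=1$). We find that the right limit $\nu_{t+}\le\nu_t$ satisfies $B(\nu_{t+})=B(\nu_t)$. Both tails are at least $y_0>0$ on $[0,1)$, so the formula $B=\int\bar\nu(x)\bar\nu(1-x)dx$ forces $\nu_{t+}=\nu_t$.

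\emph{Step 2: the tails of $\mu_\lambda$.} Let $t'\in[1,\varrho)$ be rational. On the oriented edges of $\mathbb T$, iterate
\begin{equation}\label{eq:BP}
X_{i\to j}=\Big[1-t'+\sum_{l\sim i,\ l\ne j}X_{l\to i}\Big]_0^1
\end{equation}
starting from $X\equiv1$, and take the decreasing limit. Let $h(\mathbb T,o)$ be the indicator that $\sum_{i\sim o}X_{i\to o}>t'$; this sum has the law of $S_{t'}$. If $X_{i\to o}+X_{o\to i}>1$, then $h=1$ at both $i$ and $o$. So \eqref{eq:AS1} and Proposition~\ref{prop:unique} give, for all $t''\ge0$,
\[
\Phi(t'',\lambda)\ge\tfrac\lambda2\Pb[\xi_1+\xi_2>1]-t''\,\Pb[S_{t'}>t']=\Phi(t',\lambda)-(t''-t')\Pb[S_{t'}>t'].
\]
Hence $F(t')\le\Pb[S_{t'}>t']\le F(t'-)$. Consequently $\Pb[S_{t'}>t']$ tends to $F(t)$ as $t'\downarrow t$, and to $F(t-)$ as $t'\uparrow t$, along the rationals.

By Step 1, $S_{t'}-t'$ converges in law to $S_t-t$. For $t'\downarrow t$, monotonicity gives $\Pb[S_{t'}>t']\le\Pb[S_t>t]$, and the portmanteau theorem gives the reverse inequality in the limit. So $F(t)=\Pb[S_t>t]$ for $1\le t<\varrho$. For $t'\uparrow t$, monotonicity gives $\Pb[S_{t'}>t']\ge\Pb[S_t\ge t]$, and in the same way $F(t-)=\Pb[S_t\ge t]$ for $1<t\le\varrho$.

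For $t=1$, note that a tree component with $k$ vertices has constant load $1-1/k$, while all other vertices have load at least $1$. So $F(1-)$ is the survival probability of $\mathbb T$, which equals $\Pb[S_1\ge1]$.

\emph{Step 3: the atoms.} For $1\le t<\varrho$ we now know that $\mu_\lambda(\{t\})=\Pb[S_t=t]$. If $t$ is rational, this is positive, because $S_t$ charges every point of $a^{-1}\mathbb Z_{\ge0}$.

Let $t$ be irrational. Apply Lemma~\ref{lem:uniform}(b) to rationals $t'\to t$, use Step 1, and then let $J\to\infty$. This shows that $\nu_t$ is carried by $1$ and the points $\{-j\tau\}$, $j\ge1$. So almost surely $S_t=k-j\tau$ for some integers $k$ and $j\ge0$. This cannot equal $t=1+\tau$.

Finally, $\varrho$ is an atom by Lemma~\ref{lem:small}(b).\qed

\section{Recovery inside a rational atom}\label{sec:window}

In this section we prove Theorem~\ref{thm:window}. We have $t=1/\alpha<\varrho(\lambda)$ rational, with denominator $a$, and
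\[
P\asymp1/p\asymp n^\alpha,\qquad q^2=\lambda p/n\asymp n^{-1-\alpha},\qquad t_n=t+O(1/\log n).
\]
By Theorem~\ref{thm:load}, $\Pb[S_t>t]=F(t)$ and $\Pb[S_t\ge t]=F(t-)$. The idea is that vertices of load at most $t$ lie in bounded trees that the noise can imitate. For a tree of density exactly $t$, the imitations occur at the same rate as the true copies, up to a constant.

\subsection{Pieces and their imitations}

\begin{DEF}
A \emph{shape} is a finite rooted tree $\Theta$ with a connected set $W$ of \emph{inner} vertices, containing the root, such that:
\begin{enumerate}[(i)]
\item all other vertices, called \emph{outer}, are leaves;
\item the edges can be split among their inner endpoints so that no vertex receives more than $t$.
\end{enumerate}
A \emph{$\Theta$-piece} of a graph is an embedding $\iota$ of $\Theta$ whose image contains every edge that touches $\iota(W)$.
\end{DEF}

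We write $k$, $l$ and $b=k+l-1$ for the numbers of inner vertices, outer vertices and edges. By (ii),
\begin{equation}\label{eq:peel}
\text{a set $W_0\subset W$ together with the outer vertices spans at most $t|W_0|$ edges.}
\end{equation}
In particular, the inner vertices of a piece do not lie in $V_{t'}$ for any $t'>t$.

There is a shape $\Theta_*$ with $k=a$ and $b=ta$. Take a path $v_1,\dots,v_{a+1}$ whose inner vertices are $v_1,\dots,v_a$, and attach $\lceil i\tau\rceil-\lceil(i-1)\tau\rceil$ outer leaves to $v_i$ for $i\le a$. Give the share $\{-i\tau\}$ of the edge $v_iv_{i+1}$ to $v_{i+1}$. Then every inner vertex receives exactly $t$.

\begin{lemma}\label{lem:cover}
For every $\varepsilon>0$ there is a finite family of shapes such that w.h.p.\ all but $(F(t)+\varepsilon)n$ vertices are roots of pieces of $\Hc$ with these shapes.
\end{lemma}
\begin{proof}
Run \eqref{eq:BP} with $t'=t$ towards the root of $\mathbb T$, starting from the value $1$ at depth $r$. Let $S^{(r)}$ be the sum of the messages entering the root. These sums lie in $a^{-1}\mathbb Z$ and decrease to a copy of $S_t$. Hence $\Pb[S^{(r)}\le t]\to1-F(t)$.

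On the event $S^{(r)}\le t$, declare the root inner. Recursively, declare a child of an inner vertex inner if its message is less than $1$, and outer otherwise. Give each parent a share of the edge equal to the message of the child. The root receives $S^{(r)}\le t$. Any other inner vertex, with message $X<1$, receives $1-X$ plus the messages of its children, which is at most $t$ by \eqref{eq:BP}. So the root lies in a piece of depth at most $r$. The lemma follows from the local convergence of $\Hc$ to $\mathbb T$.
\end{proof}

Let $\Gamma_1$ be obtained by gluing a red and a blue copy of $\Theta$ along their outer vertices, and root it at the red root. Let $\Gamma_2$ consist of two copies of $\Gamma_1$ glued at the root. Given $(\pi,G,\G)$, an \emph{imitation} of $\Gamma_i$ at $v$ is an injection of its vertices into $V$ that sends
\[
\text{the root to }v,\qquad\text{red edges into }G\setminus\Hc_\pi,\qquad\text{blue edges into }\pi^{-1}(\G)\setminus\Hc_\pi .
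\]
To \emph{switch} a matching along an embedded copy of $\Gamma_1$ means to exchange its values at each red inner vertex and the corresponding blue one.

Let $Y_i(v)$ be the number of imitations of $\Gamma_i$ at $v$ for $\pi=\pi^*$. The graph $\Gamma_1$ has $k+b$ non-root vertices and $2b$ edges, so the natural scale for $Y_1(v)$ is
\[
\beta=n^{k+b}q^{2b}\asymp n^kP^{-b}.
\]
The following lemma is proved in Appendix~\ref{app:second}.

\begin{lemma}\label{lem:second}
For every shape and $i=1,2$, we have $\E Y_i(v)^2\le C\beta^{2i}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:window}}

In the two upper bounds we may condition on the internal randomness of the estimator, since the constants do not depend on the estimator.

\begin{proof}[Proof of (i)]
The lower bound is attained by the one-sided estimator in the proof of Theorem~\ref{thm:main}, with $\delta=(\log n)^{-1/2}$.

For the upper bound, fix a shape $\Theta$ and an estimator $\hat\pi$ that matches a subset of $V$. Let $A_v$ be the set of triples $(\pi,G,\G)$ such that
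\begin{itemize}
\item $\hat\pi(v)=\pi(v)$, and $v$ is the root of a $\Theta$-piece $\iota$ of $\Hc_\pi$;
\item $\Hc_\pi$ has at least $e^{-\lambda}n/2$ isolated vertices, and all degrees in $G$ and $\G$ are at most $n/\log n$.
\end{itemize}
The second condition holds w.h.p.\ for $\pi=\pi^*$. Let $B_v$ be the event that $\hat\pi(v)$ is defined and wrong.

Take a triple in $A_v$. Choose, in order, $k$ isolated vertices of $\Hc_\pi$ outside $\iota(\Theta)$ that have no edges of $G$ or $\pi^{-1}(\G)$ to each other or to $\iota(\Theta)$. There are at least $cn^k$ choices. Regard $\iota(\Theta)$ as red and the chosen vertices as the blue inner vertices, and switch $\pi$ to obtain $\pi'$.

The switch removes at most $b$ edges from the intersection graph. By \eqref{eq:posterior}, the new triple therefore has at least $P^{-b}$ times the probability of the old one. It lies in $B_v$. The embedded copy of $\Gamma_1$ is an imitation for $\pi'$, and together with $\pi'$ it determines $\pi$. Summing over triples and using Lemma~\ref{lem:second},
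\[
cn^kP^{-b}\,\Pb[A_v]\le\E[Y_1(v)\one_{B_v}]\le C\beta\,\Pb[B_v]^{1/2}.
\]
So $\Pb[A_v]\le C\,\Pb[B_v]^{1/2}$. If $\hat\pi$ is one-sided, then $\sum_v\Pb[B_v]=o(n)$, and hence $\sum_v\Pb[A_v]=o(n)$. Lemma~\ref{lem:cover} completes the proof.
\end{proof}

For part (ii) we use only the shape $\Theta_*$, for which $P^b\asymp n^a$ and $\beta\asymp1$. The number of embeddings of $\Theta_*$ in $\Hc$ that send a given vertex of $\Theta_*$ to a given vertex of $V$ has bounded second moment. Let $N_v$ be this number for the root and $v$.

\begin{proof}[Proof of the upper bound in (ii)]
Let $Y'$ count the imitations of $\Gamma_2$ at $v$ whose inner vertices are all isolated in $\Hc$ and whose outer vertices all lie in $V_t$. With probability bounded below, $v$ is isolated, there are at least $cn$ isolated vertices, and $|V_t|\ge cn$. On this event $\E[Y'\mid\Hc]\ge c\beta^2$. Since $Y'\le Y_2(v)$, Lemma~\ref{lem:second} and Cauchy--Schwarz give $\Pb[Y'>0]\ge c$.

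Take a triple $(\pi,G,\G)$ with $Y'>0$ and choose one such imitation. Switching along its two halves gives two matchings with different values at $v$. Let $\pi'$ be one of them with $\pi'(v)\ne\hat\pi(v)$. Only isolated vertices are moved, so $\Hc_{\pi'}$ contains the union of $\Hc_\pi$ and a red copy $\iota(\Theta_*)$. Thus the new triple has at least $P^b$ times the probability of the old one.

By \eqref{eq:peel}, adding $\iota(\Theta_*)$ to $\Hc_\pi$ does not change the maximum of $f_t$. As $b=ta$, the set $V_t(\Hc_\pi)\cup\iota(W)$ attains this maximum in the union. By monotonicity, $v\in V_t(\Hc_{\pi'})$.

Finally, $\pi$ is determined by $\pi'$, $\iota$ and the $a$ blue inner vertices. Hence
\[
P^b\,\Pb[Y'>0]\le n^a\,\E\big[N_v;\ v\in V_t,\ \hat\pi(v)\ne\pi^*(v)\big].
\]
By Cauchy--Schwarz, $\Pb[v\in V_t,\hat\pi(v)\ne\pi^*(v)]\ge c$. So every estimator is wrong on at least $cn$ vertices of $V_t$ in expectation. Apply Lemmas~\ref{lem:sandwich} and~\ref{lem:estimator} with $\delta=(\log n)^{-1/2}$. The estimator is correct on $o(n)$ vertices outside $V_{t_n-\delta}\supset V_t$, and $\E|V_{t_n-\delta}|\le(F(t-)+o(1))n$. The bound follows.
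\end{proof}

\begin{proof}[Proof of the lower bound in (ii)]
Fix $t'\in(t,\varrho(\lambda))$ with $t'<t+1/4$. Let $\mathcal A(\pi)$ be the set of pairs $(v,\pi(v))$ such that $v$ is the root of a $\Theta_*$-piece of $\Hc_\pi$ whose outer vertices lie in $V_{t'}(\Hc_\pi)$.

We first check that $\E|\mathcal A(\pi^*)|\ge cn$. Place the inner vertices, in one of $(1-o(1))n^a$ ways, and let $H'$ be $\Hc$ with these vertices deleted. W.h.p.\ the set $V_{t'}(H')\subset V_{t'}$ has at least $cn$ elements. Given such an $H'$, the placement extends to a piece with outer vertices in this set with probability at least $cn^{l-b}=cn^{1-a}$. Inner vertices have prescribed degrees, so each vertex is the root of a bounded number of pieces. This gives the claim.

Let $\mathcal C\subset V\times\Vs$ consist of the pairs of roots of embeddings $\iota:\Theta_*\to G$ and $\iota':\Theta_*\to\G$ such that $\iota'=\pi^*\circ\iota$ on the outer vertices. Suppose two such maps share $j$ inner vertices under $\pi^*$. By \eqref{eq:peel} they share at most $tj$ edges, so both are present with probability at most $q^{2b}p^{-tj}$. Therefore
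\[
\E|\mathcal C|\le C\sum_{j=0}^an^{2a+l-j}q^{2b}p^{-tj}\le Cn .
\]

Apply Lemma~\ref{lem:sandwich} with $\pi^*$ and $\tilde\pi$ exchanged. In expectation, only $o(n)$ vertices of $V_{t'}(\Hc_{\tilde\pi})$ lie outside $U$. By Cauchy--Schwarz, only $o(n)$ embeddings of $\Theta_*$ in $\Hc_{\tilde\pi}$ use such a vertex. Hence $\E|\mathcal A(\tilde\pi)\cap\mathcal C|\ge cn$.

For $\omega\in V\times\Vs$, put $m_\omega=\Pb[\omega\in\mathcal A(\pi^*)\mid G,\G]$. Since $\pi^*$ and $\tilde\pi$ are conditionally independent,
\[
cn\le\E\sum_{\omega\in\mathcal C}m_\omega\le\Big(\E|\mathcal C|\cdot\E\sum_\omega m_\omega^2\Big)^{1/2},\qquad
\E\sum_\omega m_\omega^2=\E|\mathcal A(\tilde\pi)\cap\mathcal A(\pi^*)| .
\]
So in expectation $U$ contains at least $cn$ roots of pieces of $\Hc$. With $\delta=(\log n)^{-1/2}$ we have $t_n+\delta>t$, so none of these roots lies in $V_{t_n+\delta}$. By Lemma~\ref{lem:sandwich}, $U$ also contains $(F(t)-o(1))n$ vertices of $V_{t_n+\delta}$. Thus $\E|U|\ge(F(t)+c)n$, and $\tilde\pi$ is the required estimator.
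\end{proof}

\appendix
\section{Complementary proofs}

\subsection{Proof of Proposition~\ref{prop:rate}}\label{app:rate}

We approximate $M(t')$ by a local algorithm. Local approximation of dense subgraphs through the associated linear program is a known idea; see for instance \cite{SV20}.

Let $H$ be a graph with $m$ edges, and discard its isolated vertices. For an allocation $\theta$, let $\theta(i,v)$ be the share of the edge $iv$ given to $v$, and let $\partial\theta(v)$ be the load of $v$. For $x\in[0,1]^V$ put
\[
L(x,\theta)=\sum_vx_v(\partial\theta(v)-t').
\]
Then $\min_\theta L(x,\theta)=\int_0^1f_{t'}(\{v:x_v>z\})\,dz$, so the saddle value of $L$ is $M(t')$. Use the Euclidean norm
\[
\|(x,\theta)\|^2=\sum_v\deg(v)x_v^2+\sum_{(i,v)}\theta(i,v)^2 .
\]
In this norm the gradient of $L$ has coordinates $(\partial\theta(v)-t')/\deg(v)$ and $x_v$, and it is $1$-Lipschitz. The domain has squared diameter at most $4m$.

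We use the following case of Nemirovski's theorem \cite{Nem04}. Consider a convex-concave function with $1$-Lipschitz gradient on a compact convex domain of diameter $d$. After $r$ steps of the projected extragradient method with step size $1/2$, the averaged iterate has duality gap at most $d^2/r$.

Start from $x\equiv0$ and $\theta\equiv1/2$, and let $\theta^r$ be the resulting allocation. Put $\varphi_r(v)=(\partial\theta^r(v)-t')^+\in[0,\deg v]$. Since $\max_xL(x,\theta^r)=\sum_v\varphi_r(v)$,
\begin{equation}\label{eq:local}
0\le\sum_v\varphi_r(v)-M(t')\le4m/r .
\end{equation}
Each step consists of two gradient moves, and the projections act separately on each vertex and each edge. So $\varphi_r(v)$ is a function of the ball of radius $2r+2$ around $v$.

Apply \eqref{eq:local} to \ER graphs of size tending to infinity, with $r,t',\lambda$ fixed. Proposition~\ref{prop:AS} gives $|\E\varphi_r(\mathbb T,o)-\Phi(t',\lambda)|\le2\lambda/r$. Now take $r=\lfloor c\log n\rfloor$ with $c=c(\Lambda)$ small. The ball of radius $2r+2$ in $\Hc$ then has expected size at most $n^{1/10}$. The usual exploration couples it with the ball in $\mathbb T$, except on an event of probability $O(n^{-1/10})$. By Cauchy--Schwarz, the two expectations of $\varphi_r$ differ by $O(n^{-1/20})$. With \eqref{eq:local}, this gives
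\[
|\E M(t')-n\Phi(t',\lambda)|\le Cn/\log n .
\]
Changing one edge changes $M(t')$ by at most $1$, so $\operatorname{Var}M(t')\le Cn$ by the Efron--Stein inequality. Chebyshev's inequality completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:second}}\label{app:second}

A prescribed set of $j$ colored edges appears in the required graphs with probability at most $q^j$. Classify pairs of imitations by their common part $\Xi$, viewed as a subgraph of $\Gamma_i$ containing the root. If $\Xi$ has $v_\Xi$ vertices and $e_\Xi$ edges, such pairs contribute at most $C\beta^{2i}/(n^{v_\Xi-1}q^{e_\Xi})$ to the second moment. It therefore suffices to show that
\[
\tfrac{1+\alpha}2\,e_\Xi\le v_\Xi-1 .
\]
Both sides add over the two halves of $\Gamma_2$, so we may take $i=1$.

Suppose that $\Xi$ has $I$ outer vertices, and that its red and blue parts have $v_1,v_2$ vertices and $e_1,e_2$ edges. If $v_2=0$, then $\Xi$ is a forest and the inequality is clear. Otherwise $e_j\le v_j-1$ for $j=1,2$, and $\alpha e_j\le v_j-I$ by \eqref{eq:peel}. Adding these four inequalities gives
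\[
\tfrac{1+\alpha}2(e_1+e_2)\le v_1+v_2-I-1=v_\Xi-1 .
\]
This proves the lemma.\qed

\end{document}
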